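\documentclass[journal,10pt,romanappendices]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,bm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\vth}{\boldsymbol{\theta}}

\begin{document}

\title{A Short Proof of the Degree-of-Freedom Formula for a
Phase-Modulating Reconfigurable Intelligent Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of a theorem of Cheng and Yu on
communication through a reconfigurable intelligent surface (RIS) whose phases
carry data. With $M$ transmit antennas, $N$ reflective elements, $K$ receive
antennas and no direct path, the theorem says that almost every channel has
degree-of-freedom (DoF) $\min(M+\frac{N-1}{2},N,K)$. The original proof relies
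on information dimension, a projection theorem from fractal geometry, and an
entropy bound for channels with phase noise. The proof given here needs none of
these. It exhibits one channel for which a Jacobian matrix is triangular with
unit diagonal, converts this into a rate through the inverse function theorem,
and obtains the converse by revealing a noisy copy of the input to the receiver.
All values of $(M,N,K)$ and all input distributions named in the theorem are
handled together. The argument also determines the capacity to within a bounded
term, and it yields the formula for a direct path of any rank in a few more
lines.
\end{abstract}

\section{Introduction}

A reconfigurable intelligent surface (RIS) is an array of passive reflectors,
each with a tunable phase. If the phases depend only on the channel, the surface
can strengthen a link but cannot give it more data streams than there are
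transmit antennas. If they also depend on the message, they become additional
channel inputs. Cheng and Yu \cite{ChengYu} determined how much these inputs are
worth at high signal-to-noise ratio: for a generic channel without a direct
path, the degree-of-freedom (DoF) is
\begin{equation}\label{eq:d}
d=\min\left(M+\frac{N-1}{2},\,N,\,K\right),
\end{equation}
where $M$, $N$ and $K$ count the transmit antennas, the reflective elements and
the receive antennas.

The formula has the look of a parameter count. There are $2M+N$ real inputs, one
of which is redundant, and the signal must pass through spaces of real dimension
$2N$ and $2K$. The purpose of this paper is to turn this count into a complete
proof, using only linear algebra, calculus and basic properties of entropy.

\subsection{Prior Works}

Joint encoding at a transmitter and an RIS was analyzed for finite
constellations in \cite{Karasik}. The proof of \eqref{eq:d} in \cite{ChengYu}
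proceeds in several stages. It identifies the DoF with an information dimension
\cite{Wu,Stotz}. It computes the dimension of the signal leaving the surface
from an entropy bound of Yang and Shamai for multi-antenna phase noise channels
\cite{Yang}. It then carries this dimension to the receiver, by means of a
coarea formula for rank-deficient maps and an adaptation of the projection
theorem of Hunt and Kaloshin \cite{Hunt}. Small $K$ requires a further argument,
based on triangular precoding and successive decoding. For $M=1$, later works
give transceivers that attain the optimal DoF under additional conditions on the
channel \cite{Chen,Sun}. We know of no other proof of the general formula.

The method used here comes from work on fading channels without state
information. There, pre-log factors are bounded below through the Jacobian of
the noiseless channel map \cite{Morgenshtern,Koliander} or through its local
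invertibility \cite{Karzand}. In particular, the idea of proving a Jacobian
generically nonsingular by evaluating it on one well-chosen channel is used in
\cite{Koliander}. Xiong \emph{et al.} \cite{Xiong} give a general passage from
Jacobian rank to pre-log by way of information dimension. Our
Lemma~\ref{lem:lower} is a result of that kind, for which we claim no novelty
and include a direct proof. Jacobians have also been used to define an effective
DoF for backscatter arrays \cite{Hougne}.

Two observations are taken from \cite{ChengYu}: a common phase can be moved
between the transmitter and the surface, and a direct path behaves like a set of
elements with frozen phases. Assigning two phases to one complex output, as our
test channel does, is also the idea behind the transceiver in \cite{Sun}.

\subsection{Main Contributions}

The contribution is a proof of the main theorem of \cite{ChengYu}, in full, from
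three short lemmas.
\begin{itemize}
\item One explicit channel shows that the Jacobian has real rank at least $2d$
for almost all channels (Lemma~\ref{lem:rank}). This takes the place of the
phase noise bound, the projection theorem and the separate treatment of small
$K$.
\item Rank $2d$ at a single point gives pre-log at least $d$ for every input
with a density (Lemma~\ref{lem:lower}). This covers the three input
distributions of \cite{ChengYu}, with no restriction on $K$.
\item A genie argument gives the converse (Lemma~\ref{lem:upper}). The bound is
uniform over all inputs, including those that change with the power.
\end{itemize}
The same lemmas show that the capacity is $d\log P+O(1)$, and they recover the
DoF with a direct path. The multiple access and slow-surface results of
\cite{ChengYu} are not revisited.

\subsection{Paper Organization and Notation}

Section~\ref{sec:model} sets up the problem. Sections~\ref{sec:main} and
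\ref{sec:direct} state the results without and with a direct path, and
Section~\ref{sec:conclusion} concludes. The appendices contain the complete
proofs.

We write $j=\sqrt{-1}$, $\mb e_k$ for the $k$-th standard basis vector, $\mb 1$
for the all-ones vector, and $\|\cdot\|$ for the Euclidean or operator norm. The
space $\C^K$ is identified with $\R^{2K}$ through the ordering
$(\Re y_1,\Im y_1,\Re y_2,\Im y_2,\ldots)$, and all Jacobians are real. ``Almost
all'' matrices means all those outside the zero set of a nonzero polynomial in
the real and imaginary parts of their entries. Terms $O(1)$ are bounded as
$P\to\infty$ by constants that may depend on the channel matrices.

\section{System Model and Problem Formulation}\label{sec:model}

\subsection{Channel Model}

Fix $\mb G\in\C^{N\times M}$, $\mb H\in\C^{K\times N}$ and
$\mb F\in\C^{K\times M}$, known to all terminals. They describe the links into
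the surface, out of the surface, and around it. The receiver observes
\begin{equation}\label{eq:model}
\mb Y=\sqrt P\,(\mb H\Th\mb G+\mb F)\mb X+\mb Z,
\end{equation}
where $\Th=\operatorname{diag}(e^{j\theta_1},\ldots,e^{j\theta_N})$, the vector
$\mb X\in\C^M$ satisfies $\E\|\mb X\|^2\le1$, and
$\mb Z\sim\mathcal{CN}(\mb 0,\mb I_K)$ is independent of $(\mb X,\Th)$. We
collect the inputs into $\mb u=(\mb x,\vth)\in\R^{2M+N}$. The noiseless channel
is then the real analytic map
\begin{equation}\label{eq:f}
f(\mb u)=(\mb H\Th\mb G+\mb F)\mb x.
\end{equation}

\subsection{Joint Transmission Model}

A single encoder chooses both $\mb X$ and $\Th$. The capacity and the DoF are
\begin{equation}
C(P)=\sup I(\mb X,\Th;\mb Y),\qquad
\mathrm{DoF}=\lim_{P\to\infty}\frac{C(P)}{\log P},
\end{equation}
with the supremum over all joint distributions that meet the power constraint.
A fixed input distribution \emph{achieves the DoF} if
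$I(\mb X,\Th;\mb Y)/\log P$ tends to the same limit.

\section{DoF without a Direct Path}\label{sec:main}

In this section $\mb F=\mb 0$. A small example shows the whole mechanism.

\subsection{A Three-Element Example}

Let $(M,N,K)=(1,3,2)$, so that $d=2$, and take
\begin{equation}
\mb G=\mb 1,\qquad
\mb H=\begin{bmatrix}1&0&0\\-j&1&j-1\end{bmatrix}.
\end{equation}
Put $x=1+\xi$ and $\theta_3=0$. To first order in $(\xi,\theta_1,\theta_2)$,
\begin{equation}
f=\begin{bmatrix}1+\xi+j\theta_1\\ \theta_1+j\theta_2\end{bmatrix}.
\end{equation}
The second row of $\mb H$ sums to zero, so $\xi$ is invisible at the second
antenna, which reads off the two phases. The first antenna then reads off $\xi$.
Four real parameters are thus locally recoverable. The determinant that
expresses this is a polynomial in the channel, so it is nonzero for almost all
channels.

\subsection{Joint Transmission for General $(M,N,K)$}

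\begin{theorem}[Cheng and Yu {\cite[Theorem 1]{ChengYu}}, sharpened]
\label{thm:main}
Let $\mb F=\mb 0$ and let $d$ be given by \eqref{eq:d}. For almost all
$(\mb G,\mb H)$,
\begin{equation}
C(P)=d\log P+O(1),
\end{equation}
and so $\mathrm{DoF}=d$. Each of the following distributions achieves the DoF.
In each, the entries of $\mb X$ and $\vth$ are mutually independent, and $\mb X$
is multiplied by a positive constant to meet the power constraint.
\begin{enumerate}
\item Every $X_k$ is $\mathcal{CN}(0,1)$ and every $\theta_i$ is uniform on
$(-\pi,\pi]$.
\item As in 1), except that $X_1$ is real and chi-squared with two degrees of
freedom.
\item As in 1), except that $\theta_N=0$.
\end{enumerate}
Each of them still achieves the DoF when suitable entries of $\mb X$ and $\vth$
are set to zero so that only $2d$ real coordinates remain random.
\end{theorem}

\begin{IEEEproof}
We extend the example to all $(M,N,K)$ and find a point at which the Jacobian of
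$f$ has rank at least $2d$. Analyticity then forces $2d$ of the real outputs to
have a joint density, which gives the lower bound. For the upper bound, a noisy
copy of the $2M+N-1$ essential inputs leaves only a bounded amount to be learned
from $\mb Y$. Appendix~\ref{app:main} gives every step.
\end{IEEEproof}

In \cite{ChengYu} the real entry in 2) is $X_M$, which amounts to renumbering
the antennas. The three distributions are asserted there for
$K\ge\min(M+\frac{N-1}{2},N)$, and for smaller $K$ after some entries are made
deterministic. Theorem~\ref{thm:main} contains both assertions and shows that
the modification is optional.

The loss of half a DoF can be seen on both sides of the proof. In the converse,
one phase is absorbed into $\mb X$. In the test channel, one column of $\mb H$
is spent on making rows sum to zero, as the third column is in the example.

\section{DoF with a Direct Path}\label{sec:direct}

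A direct path of rank $r$, with $1\le r\le\min(M,K)$, can be written as
$\mb F=\mb F_1\mb F_2$ with $\mb F_1\in\C^{K\times r}$ and
$\mb F_2\in\C^{r\times M}$.

\begin{theorem}[Cheng and Yu {\cite[Theorem 4]{ChengYu}}, sharpened]
\label{thm:direct}
Let $d_r=\min(M+\frac N2,\,N+r,\,K)$. For almost all
$(\mb G,\mb H,\mb F_1,\mb F_2)$,
\begin{equation}
C(P)=d_r\log P+O(1),
\end{equation}
and distribution 1) of Theorem~\ref{thm:main} achieves the DoF.
\end{theorem}

\begin{IEEEproof}
The three lemmas apply to a surface with $r$ extra elements whose phases are
frozen. See Appendix~\ref{app:direct}.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusion}

The DoF of a phase-modulating RIS is half the generic rank of the Jacobian of
its noiseless channel. A single triangular example bounds this rank from below,
and a count of inputs and outputs matches the bound. The resulting proof of the
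Cheng--Yu formula is elementary, applies to all array sizes at once, and locates
the capacity to within a bounded term.

\appendices

\section{Three Lemmas and Proof of Theorem~\ref{thm:main}}\label{app:main}

Besides the inverse function theorem and the usual rules for entropy and mutual
information, we use two standard facts. First, a real analytic function on
$\R^m$ that is not identically zero vanishes only on a Lebesgue null set
\cite{Mityagin}. Second, let $\mb Z$ have i.i.d.\ $\mathcal N(0,\frac12)$ real
coordinates, and let $\mb D$ be independent of $\mb Z$ with values in a subspace
of real dimension $m$. Since the Gaussian distribution maximizes entropy for a
given second moment \cite{Cover},
\begin{equation}\label{eq:gauss}
I(\mb D;\mb D+\mb Z)=h(\mb D+\mb Z)-h(\mb Z)
\le\frac m2\log\bigl(1+2\E\|\mb D\|^2\bigr).
\end{equation}

\subsection{The Jacobian at One Point}

Let $\mb F=\mb 0$, and let $\mb u_0$ be the point $\mb x=\mb e_1$, $\vth=\mb 0$.
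At $\mb u_0$,
\begin{equation}\label{eq:partials}
\begin{gathered}
\frac{\partial f}{\partial\Re x_k}=\mb H\mb G\mb e_k,\qquad
\frac{\partial f}{\partial\Im x_k}=j\mb H\mb G\mb e_k,\\
\frac{\partial f}{\partial\theta_i}=jG_{i1}\mb H\mb e_i.
\end{gathered}
\end{equation}
Put
\begin{equation}\label{eq:abq}
\begin{gathered}
b=\min(N,K),\qquad a=\min(M,b),\\
q=\min\bigl(N-1,\,2(b-a)\bigr).
\end{gathered}
\end{equation}
Then $2a+q=\min(2a+N-1,2b)=2d$. Indeed, this is the definition of $2d$ if $a=M$,
and otherwise both sides equal $2b$. Consider the list of $2d$ input coordinates
\begin{equation}
\mathcal S=(\Re x_1,\Im x_1,\ldots,\Re x_a,\Im x_a,\theta_1,\ldots,\theta_q).
\end{equation}
Let $\Delta(\mb G,\mb H)$ be the Jacobian determinant at $\mb u_0$ of the first
$2d$ real coordinates of $f$ with respect to $\mathcal S$. By
\eqref{eq:partials}, it is a polynomial in the real and imaginary parts of the
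entries of $\mb G$ and $\mb H$.

\begin{lemma}\label{lem:rank}
The polynomial $\Delta$ is not identically zero.
\end{lemma}

\begin{IEEEproof}
Choose $\mb B\in\C^{(b-a)\times N}$ whose first $q$ columns are the first $q$
vectors of the real basis $\mb e_1,j\mb e_1,\mb e_2,j\mb e_2,\ldots$ of
$\C^{b-a}$. Since $q<N$, the remaining columns can be chosen so that
$\mb B\mb 1=\mb 0$. (If $a=b$, then $\mb B$ has no rows and $q=0$.)

The kernel of $\mb B$ contains $\mb 1$ and has complex dimension at least
$N-(b-a)\ge a$. So there is $\mb G_0\in\C^{N\times a}$ of rank $a$, with first
column $\mb 1$, such that $\mb B\mb G_0=\mb 0$. Let $\mb L$ be a left inverse of
$\mb G_0$. Padding with zeros to the required sizes, set
\begin{equation}
\mb G=\begin{bmatrix}\mb G_0&\mb 0\end{bmatrix},\qquad
\mb H=\begin{bmatrix}\mb L\\-j\mb B\\\mb 0\end{bmatrix}.
\end{equation}
Then $\mb H\mb G\mb e_k=\mb e_k$ for $k\le a$. Since $G_{i1}=1$, entries
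$a+1,\ldots,b$ of $\partial f/\partial\theta_i$ form the vector $\mb B\mb e_i$.
Hence
\begin{equation}
\Delta(\mb G,\mb H)=
\det\begin{bmatrix}\mb I_{2a}&*\\\mb 0&\mb I_q\end{bmatrix}=1.
\end{equation}
\end{IEEEproof}

\subsection{From Rank to Rate}

In the next two lemmas, $\varphi$ maps $\R^m$ to $\C^K$, the input
$\mb U\in\R^m$ is independent of $\mb Z\sim\mathcal{CN}(\mb 0,\mb I_K)$, and
$\mb Y=\sqrt P\varphi(\mb U)+\mb Z$.

\begin{lemma}\label{lem:lower}
Let $\varphi$ be real analytic, with a Jacobian of rank at least $n$ at some
point $\mb v$.
\begin{enumerate}
\item[(a)] If $\mb U$ has a density and $\E\|\varphi(\mb U)\|^2<\infty$, then
$\liminf_{P\to\infty}I(\mb U;\mb Y)/\log P\ge n/2$.
\item[(b)] If $\mb U$ is uniform on a small enough cube centered at $\mb v$,
then $I(\mb U;\mb Y)\ge\frac n2\log P-O(1)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Reorder the real inputs and outputs so that the leading $n\times n$ minor of the
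Jacobian at $\mb v$ is nonzero, and let
\begin{equation}
T(\mb u)=(\varphi_1(\mb u),\ldots,\varphi_n(\mb u),u_{n+1},\ldots,u_m).
\end{equation}
The Jacobian determinant of $T$ is analytic and nonzero at $\mb v$, so it
vanishes only on a null set. The rest of $\R^m$ is covered by countably many
open sets on each of which $T$ is a diffeomorphism. Preimages of null sets under
$T$ are therefore null, and $T(\mb U)$ has a density. So the vector $\mb V$ of
its first $n$ coordinates has a density $p$.

Let $\mb Y'=\sqrt P\,\mb V+\mb Z'$ be the first $n$ real coordinates of $\mb Y$.
Let $E$ be the indicator of the event $p(\mb V)\le\beta$, with $\beta$ large
enough that $\alpha=\Pr[E=1]>0$. Given $E=1$, the density of $\mb V$ is at most
$\beta/\alpha$. Adding independent noise cannot raise the supremum of a density,
so the density of $\mb Y'$ given $E=1$ is at most $(\beta/\alpha)P^{-n/2}$. As
$E$ is a function of $\mb V$,
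\begin{align}
I(\mb U;\mb Y)&\ge I(\mb V;\mb Y')\ge I(\mb V;\mb Y'\mid E)\nonumber\\
&\ge\alpha\bigl(h(\mb Y'\mid E=1)-h(\mb Z')\bigr)\nonumber\\
&\ge\alpha\Bigl(\frac n2\log P-\log\frac\beta\alpha-h(\mb Z')\Bigr).
\label{eq:lower}
\end{align}
Divide by $\log P$, let $P\to\infty$, and then let $\beta\to\infty$, so that
$\alpha\to1$. This proves (a).

In (b), $T$ is a diffeomorphism on a neighborhood of the closed cube. So
$T(\mb U)$ has a bounded density with bounded support. Then $p$ is bounded, and
\eqref{eq:lower} holds with $\alpha=1$.
\end{IEEEproof}

\subsection{From the Number of Inputs to a Converse}

\begin{lemma}\label{lem:upper}
Suppose that $\E\|\mb U\|^2\le c$ and that, for all $\mb u,\mb u'\in\R^m$,
\begin{equation}\label{eq:lip}
\|\varphi(\mb u)-\varphi(\mb u')\|\le\gamma(1+\|\mb u\|)\|\mb u-\mb u'\|.
\end{equation}
Then $I(\mb U;\mb Y)\le\frac m2\log(1+2cP)+c'$, where $c'$ depends only on
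$c,\gamma,m$ and $K$.
\end{lemma}

\begin{IEEEproof}
Give the receiver $\hat{\mb U}=\mb U+\mb Z_0/\sqrt P$, where
$\mb Z_0\sim\mathcal N(\mb 0,\frac12\mb I_m)$ is independent of $(\mb U,\mb Z)$.
Then
\begin{equation}
I(\mb U;\mb Y)\le I(\mb U;\hat{\mb U})+I(\mb U;\mb Y\mid\hat{\mb U}).
\end{equation}
By \eqref{eq:gauss}, the first term is at most $\frac m2\log(1+2cP)$.

For the second term, let $\mb D=\sqrt P(\varphi(\mb U)-\varphi(\hat{\mb U}))$,
which is independent of $\mb Z$. By \eqref{eq:lip},
$\|\mb D\|\le\gamma(1+\|\mb U\|)\|\mb Z_0\|$, so
$\E\|\mb D\|^2\le\gamma^2(1+c)m$. Subtracting $\sqrt P\varphi(\hat{\mb U})$ from
$\mb Y$, dropping the conditioning and using \eqref{eq:gauss} again,
\begin{align}
I(\mb U;\mb Y\mid\hat{\mb U})
&=h(\mb D+\mb Z\mid\hat{\mb U})-h(\mb Z)\nonumber\\
&\le K\log\bigl(1+2\gamma^2(1+c)m\bigr).
\end{align}
\end{IEEEproof}

The map $f$ in \eqref{eq:f} satisfies $\|f(\mb u)\|\le\gamma\|\mb x\|$ with
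$\gamma=\|\mb H\|\|\mb G\|+\|\mb F\|$. It also satisfies \eqref{eq:lip} with
this $\gamma$, because $\|\Th-\Th'\|\le\|\vth-\vth'\|$ and
\begin{equation}
f(\mb u)-f(\mb u')=\mb H(\Th-\Th')\mb G\mb x
+(\mb H\Th'\mb G+\mb F)(\mb x-\mb x').
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Converse.} Take any $\mb G$, $\mb H$ and any admissible input. The
noiseless signal lies in the column space of $\mb H$ and has second moment at
most $\gamma^2P$. By \eqref{eq:gauss},
\begin{equation}
I(\mb X,\Th;\mb Y)\le\min(N,K)\log(1+2\gamma^2P).
\end{equation}

Replacing $(\mb X,\Th)$ by $(e^{j\theta_N}\mb X,e^{-j\theta_N}\Th)$ changes
neither $\|\mb X\|$ nor $\mb Y$, and so it preserves the mutual information
$h(\mb Y)-h(\mb Z)$. We may therefore assume that $\theta_N=0$, with the other
phases in $(-\pi,\pi]$. Lemma~\ref{lem:upper}, with $m=2M+N-1$ and $c=1+N\pi^2$,
gives
\begin{equation}
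I(\mb X,\Th;\mb Y)\le\Bigl(M+\frac{N-1}{2}\Bigr)\log P+O(1).
\end{equation}
The constants do not depend on the input, so $C(P)\le d\log P+O(1)$.

\emph{Achievability.} By Lemma~\ref{lem:rank}, almost all $(\mb G,\mb H)$ have
$\Delta(\mb G,\mb H)\ne0$. Fix such a channel. The derivatives of $f$ at
$\mb u_0$ along the $2d$ coordinates in $\mathcal S$ are then linearly
independent over $\R$.

We apply Lemma~\ref{lem:lower}, with $n=2d$, to $f$ as a function of the
coordinates that are random. In every case below these include $\Re x_1$, and
all the other coordinates are held at zero, which is their value at $\mb u_0$.

First let the coordinates in $\mathcal S$ be uniform on a small cube centered at
$\mb u_0$. Halving $\mb X$ meets the power constraint and only replaces $P$ by
$P/4$. Part (b) gives $C(P)\ge d\log P-O(1)$.

Under distributions 1) and 3), the random coordinates have a joint density. They
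include $\mathcal S$, since $q<N$. Part (a) and the converse show that the DoF
is achieved. The same holds if all coordinates outside $\mathcal S$ are set to
zero.

Under distribution 2), the coordinate $\Im x_1$ is not available. However,
\eqref{eq:partials} shows that at $\mb u_0$,
\begin{equation}
\frac{\partial f}{\partial\Im x_1}
=\sum_{i=1}^N\frac{\partial f}{\partial\theta_i}.
\end{equation}
The left side is outside the span of the other $2d-1$ derivatives along
$\mathcal S$, so some term $\partial f/\partial\theta_i$ on the right is outside
it too. Exchange $\Im x_1$ for this $\theta_i$ in $\mathcal S$. The derivatives
remain independent, and the previous paragraph applies with the new list.
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:direct}}\label{app:direct}

The noiseless signal lies in the column space of $[\mb H,\mb F]$, whose complex
dimension is at most $\min(N+r,K)$. So \eqref{eq:gauss}, together with
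Lemma~\ref{lem:upper} for $m=2M+N$, gives $C(P)\le d_r\log P+O(1)$.

For the lower bound, put
\begin{equation}
\mb H'=\begin{bmatrix}\mb H&\mb F_1\end{bmatrix},\qquad
\mb G'=\begin{bmatrix}\mb G\\\mb F_2\end{bmatrix}.
\end{equation}
Then $f$ is the map of the channel $(\mb G',\mb H')$ with $N+r$ elements and no
direct path, with its last $r$ phases held at zero. Define $a,b,q$ and
$\mathcal S$ as before, with $N+r$ in place of $N$. By Lemma~\ref{lem:rank}, the
derivatives along $\mathcal S$ are independent for almost all $(\mb G',\mb H')$.
Discard from $\mathcal S$ any phases with index above $N$. Since $r\ge1$, the
number of coordinates left is
\begin{equation}
2a+\min(N,q)=\min(2a+N,2b)=2d_r.
\end{equation}
Both claims now follow from Lemma~\ref{lem:lower} with $n=2d_r$, as in
Appendix~\ref{app:main}.

The derivatives that were kept depend on $\mb F_1$ and $\mb F_2$ only through
$\mb F$. So the exceptional channels can also be described by polynomial
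equations in $(\mb G,\mb H,\mb F)$ that do not hold identically when $\mb F$
ranges over the matrices of rank $r$.
\hfill$\blacksquare$

\end{document}
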